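\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,geometry,hyperref}
\hypersetup{linkcolor=red,citecolor=blue,colorlinks=true}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calE}{\mathcal{E}}

\title{Sharpness of Bernoulli percolation via induction on the edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study Bernoulli percolation on an infinite, locally finite, transitive graph. Writing $\theta_n(p)$ for the probability that the cluster of the origin reaches distance $n$, we show that for all $p\in[0,1]$ and $m,n\ge1$,
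\[
\theta_{n+m}(q)\le \tfrac12\,\theta_n(q),\qquad\text{where } q=p(1-\theta_m(p)).
\]
Iterating this gives Vanneuville's estimate $\theta_{2n}(p-2\theta_m(p))\le C\,2^{-n/m}\theta_n(p)$, with a smaller constant, and hence the sharpness of the phase transition.

The proof takes about a page. It is an induction on the number of edges, whose ingredients are a union bound and the inequality $\sinh s\ge s$. It needs no differential formula, no correlation inequality and no stochastic domination lemma.

As a by-product, we obtain the mean-field bound $\theta(p)\ge1-(p_c/p)^2$ for $p>p_c$.
\end{abstract}

\section{Introduction}

\subsection{Sharpness of the phase transition}

Let $\calG=(\calV,\calE)$ be an infinite, connected, locally finite and vertex-transitive graph, with a distinguished vertex $0$. Under $\Pro_p$, the edges are independently open with probability $p$ and closed with probability $1-p$. We write $B_n$ and $S_n$ for the sets of vertices at graph distance at most $n$ and exactly $n$ from $0$, and $\calE_n$ for the set of edges with both endpoints in $B_n$. The letters $m,n,k$ always denote integers.

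For $K,W\subset\calV$, the event $\{K\leftrightarrow W\}$ is that some open path, possibly of length zero, joins $K$ to $W$. Set
\[
\theta_n(p)=\Pro_p[0\leftrightarrow S_n],\qquad
\theta(p)=\lim_{n\to\infty}\theta_n(p),\qquad
p_c=\inf\{p\in[0,1]:\theta(p)>0\},
\]
with $\theta_n(p)=0$ for $p<0$. The quantity $\theta_n(p)$ is non-increasing in $n$, non-decreasing in $p$, and positive when $p>0$. Background on the model can be found in \cite{Gri99}. The purpose of this note is to give a short proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $p\in[0,1]$ and $m\ge1$, and set $q=p(1-\theta_m(p))$. For every $n\ge1$,
\begin{equation}\label{eq:half}
\theta_{n+m}(q)\le\tfrac12\,\theta_n(q)
\end{equation}
and
\begin{equation}\label{eq:van}
\theta_{2n}(p-2\theta_m(p))\le 2\,\frac{\theta_n(p)}{2^{n/m}}.
\end{equation}
\end{theorem}

\begin{remark}
Inequality \eqref{eq:van}, with the larger constant $4\log2\approx2.77$ in place of the prefactor $2$, is the main theorem of Vanneuville \cite[Theorem 1.1]{Van22}. As noted there, one may replace $p-2\theta_m(p)$ by $p(1-2\theta_m(p))$. Our proof allows the larger parameter $q$.
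\end{remark}

Theorem \ref{thm:main} contains the two classical statements below. The first is due to Menshikov \cite{Men86} and to Aizenman and Barsky \cite{AB87}, and the second to Chayes and Chayes \cite{CC87}. Later proofs of sharpness include \cite{DT16a,DT16b,DRT19,Hut20,Van22,Van25}.

\begin{theorem}\label{thm:sharp}
Let $p\in[0,1]$.
\begin{itemize}
\item For $p<p_c$, the probability $\theta_n(p)$ decays exponentially in $n$.
\item For $p>p_c$, one has $\theta(p)\ge(p-p_c)/p$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $p<p_c$ and pick $r\in(p,p_c)$. As $\theta_m(r)\to0$, some $m$ satisfies $p\le r(1-\theta_m(r))$. Then \eqref{eq:half} gives $\theta_{1+km}(p)\le2^{-k}$ for all $k\ge0$.

Suppose that $p>p_c$. By \eqref{eq:half}, $\theta$ vanishes at $p(1-\theta_m(p))$, so this parameter is at most $p_c$. Now let $m\to\infty$.
\end{proof}

\subsection{A comparison between two parameters}

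Write $\pi_m(p)=1-\theta_m(p)$. Theorem \ref{thm:main} rests on one inequality, which relates a disconnection probability at $p$ to a ratio of connection probabilities at a smaller parameter.

\begin{proposition}\label{prop:key}
For all $0<q<p\le1$ and $m,n\ge1$,
\[
\pi_m(p)\le\Big(\frac qp\Big)^{2\,\theta_{n+m}(q)/\theta_n(q)}.
\]
\end{proposition}

One can read this as a bound on a gambler's ruin probability. Reveal the cluster of $0$ edge by edge, until it touches $S_m$ or is exhausted. The gambler's fortune is the conditional $\Pro_q$-probability of $\{0\leftrightarrow S_{n+m}\}$. It starts at $\theta_{n+m}(q)$, and it drops to $0$ if the cluster misses $S_m$. The amount at stake on each edge is at most $\theta_n(q)$, because only edges of $\calE_m$ are revealed. The game is fair under $\Pro_q$ and favourable under $\Pro_p$. So under $\Pro_p$, ruin should be exponentially unlikely in the ratio of the initial fortune to the largest stake. This picture only serves as motivation: the proof is a direct induction, and no exploration process has to be constructed.

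\subsection{Further remarks}

\begin{itemize}
\item The proof in \cite{Van22} couples a conditioned percolation measure with an inhomogeneous product measure, using a decision tree and the Harris--FKG inequality. It then iterates this comparison over scales, and controls the accumulated loss in the parameters by a telescopic product. A shorter argument of the same kind is given in \cite{Van25}, but for the volume of the cluster rather than its radius. Here there are only two measures, $\Pro_p$ and $\Pro_q$, and the parameter is lowered only once.

\item The shortest route to \eqref{eq:van} that we can extract from earlier work goes through the proof of sharpness by Duminil-Copin and Tassion \cite{DT16a,DT16b}. They introduce a quantity $\varphi_p(S)$ and prove two estimates. The first bounds $\theta_m'$ from below in terms of $\inf_S\varphi_p(S)$, by Russo's formula and a decomposition over the set of vertices not connected to $S_m$. The second bounds $\theta_{n+m}/\theta_n$ from above by $\varphi_p(S)$, by the BK inequality or a decomposition over the cluster of $0$ in $S$. Integrating the first and inserting the second, much as in \cite[Section 3]{DKT19}, yields a variant of Proposition \ref{prop:key} that also implies \eqref{eq:van}. Our induction replaces both estimates and the integration. It involves no auxiliary set $S$ and no pivotal edges, and it only ever conditions on the state of one fixed edge.

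\item We take from \cite{Van22}, which builds on \cite{Rus82}, the idea of growing the cluster of $0$ one edge at a time and bounding the effect of the next edge by a one-arm probability. Inducting on the edges in order to reduce a comparison between two parameters to a scalar inequality is a classical device: see the proof of $\Pro_{p^\gamma}[A]\le\Pro_p[A]^\gamma$, for $A$ increasing and $\gamma\ge1$, in \cite[Section 2.5]{Gri99}. The exponential bound is the standard one for ruin problems. The ingredient that we have not found elsewhere is the induction hypothesis \eqref{eq:claim}.
\end{itemize}

\paragraph{Organization of the paper.} Section \ref{sec:thm} deduces Theorem \ref{thm:main} from Proposition \ref{prop:key}, and Section \ref{sec:prop} proves the proposition. These two sections are the whole proof. Section \ref{sec:mf} improves the second item of Theorem \ref{thm:sharp}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:thm}

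If $q=0$, then \eqref{eq:half} is trivial. Otherwise $q/p=\pi_m(p)$ lies in $(0,1)$, and Proposition \ref{prop:key} reads
\[
\pi_m(p)\le\pi_m(p)^{2\,\theta_{n+m}(q)/\theta_n(q)}.
\]
The exponent is therefore at most $1$, which is \eqref{eq:half}.

Now let $k=\lfloor n/m\rfloor$. Since $n+km\le2n$ and $p-2\theta_m(p)\le q\le p$, monotonicity and $k$ applications of \eqref{eq:half} give
\[
\theta_{2n}(p-2\theta_m(p))\le\theta_{n+km}(q)\le2^{-k}\theta_n(q)\le2^{1-n/m}\theta_n(p).
\]
This is \eqref{eq:van}.\qed

\section{Proof of Proposition \ref{prop:key}}\label{sec:prop}

Let $t=\log(p/q)>0$. For $s\in[0,t]$ we have $pe^{-s}\ge q$ and $\sinh s\ge s$, so
\begin{equation}\label{eq:scalar}
1-p+pe^{-2s}=1-2pe^{-s}\sinh s\le1-2qs\le e^{-2qs}.
\end{equation}
For $K\subset B_m$ and $E\subset\calE_{n+m}$, define
\[
f(K,E)=\Pro_p[K\nleftrightarrow S_m\text{ in }E],\qquad
g(K,E)=\frac{t}{\theta_n(q)}\,\Pro_q[K\leftrightarrow S_{n+m}\text{ in }E],
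\]
where ``in $E$'' means that paths may only use edges of $E$. We claim that, for all such $K$ and $E$,
\begin{equation}\label{eq:claim}
f(K,E)\le e^{-2g(K,E)}.
\end{equation}
The proposition is the case $K=\{0\}$ and $E=\calE_{n+m}$, in which $f=\pi_m(p)$ and $g=t\,\theta_{n+m}(q)/\theta_n(q)$.

\begin{proof}[Proof of \eqref{eq:claim}]
We use induction on $|E|$. If $K$ meets $S_m$, then $f(K,E)=0$. If no edge of $E$ has an endpoint in $K$ (in particular if $E=\emptyset$), then $g(K,E)=0$, because $K$ is disjoint from $S_{n+m}$. In both cases \eqref{eq:claim} holds.

In the remaining case, $K\subset B_{m-1}$ and $E$ contains an edge $\{x,y\}$ with $x\in K$. Let $E'$ be $E$ without this edge, and let $K'=K\cup\{y\}$, which is a subset of $B_m$. When $\{x,y\}$ is closed, a set of vertices is connected to $K$ in $E$ if and only if it is connected to $K$ in $E'$. When $\{x,y\}$ is open, it is connected to $K$ in $E$ if and only if it is connected to $K'$ in $E'$. Conditioning on this edge thus gives
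\begin{align*}
f(K,E)&=(1-p)f(K,E')+pf(K',E'),\\
g(K,E)&=g(K,E')+qs,\qquad\text{where } s=g(K',E')-g(K,E').
\end{align*}
By a union bound,
\[
0\le s\le\frac{t}{\theta_n(q)}\,\Pro_q[y\leftrightarrow S_{n+m}]\le t.
\]
The last inequality holds by transitivity, since $y\in B_m$ is at distance at least $n$ from $S_{n+m}$. We apply the induction hypothesis to $(K,E')$ and $(K',E')$, and then \eqref{eq:scalar}:
\[
f(K,E)\le e^{-2g(K,E')}\big(1-p+pe^{-2s}\big)\le e^{-2g(K,E')-2qs}=e^{-2g(K,E)}.\qedhere
\]
\end{proof}

\section{A consequence for the supercritical phase}\label{sec:mf}

Using Proposition \ref{prop:key} directly doubles the slope at $p_c$ of the lower bound in Theorem \ref{thm:sharp}.

\begin{corollary}\label{cor:mf}
If $p>p_c$, then $\theta(p)\ge1-(p_c/p)^2$.
\end{corollary}

\begin{proof}
Fix $q\in(p_c,p)$ and $m\ge1$. Since $\theta(q)>0$, the ratio $\theta_{n+m}(q)/\theta_n(q)$ tends to $1$ as $n\to\infty$. Hence $\pi_m(p)\le(q/p)^2$ by Proposition \ref{prop:key}. Let $m\to\infty$ and then $q\downarrow p_c$.
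\end{proof}

\begin{remark}
No exponent larger than $2$ works for all graphs, either in Corollary \ref{cor:mf} or in Proposition \ref{prop:key}. Indeed, take the $(d+1)$-regular tree, where $p_c=1/d$, and fix $\lambda>1$. As $d\to\infty$, $\theta(\lambda p_c)$ converges to the survival probability of a branching process with Poisson offspring of mean $\lambda$. As $\lambda\downarrow1$, this probability is asymptotic to $2(\lambda-1)$, and so is the bound $1-\lambda^{-2}$.
\end{remark}

\end{document}
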